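# Higher-order bulk–boundary correspondence from one linear equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polo Ojito, Prodan and Stoiber proved that higher-order bulk–boundary correspondences are the differentials of a spectral sequence in equivariant K-theory. We give a short proof that uses only the hypotheses of their theorem. A bulk class and a hinge or corner class come from a common Hamiltonian exactly when they have the same image in the K-theory of the total boundary. The same equation, written between any two layers of the crystal, defines the spectral sequence. No exact couples or induction on the order are needed.

## 1. Introduction

A crystal with faces, hinges and corners is modelled in [OPS] by equivariant surjections of unital C\*-algebras
$$A_d\twoheadrightarrow A_{d-1}\twoheadrightarrow\cdots\twoheadrightarrow A_0,\qquad A_p=C^*\mathcal G_{\Xi_p}. \tag{1}$$
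The algebra $A_0$ describes the bulk. The ideals
$$I_r=\ker(A_r\to A_{r-1})=C^*\mathcal G_{\Xi_r\setminus\Xi_{r-1}},\qquad J_r=\ker(A_r\to A_0)$$
describe the boundary of codimension exactly $r$ and the total boundary of codimension at most $r$.

### Known results

The K-theoretic bulk–boundary correspondence for $r=1$ is due to Kellendonk, Richter and Schulz-Baldes [KRS]. For order-two crystalline symmetries, Trifunovic and Brouwer [TB] described higher-order correspondences by a sequence of subgroups of the bulk classifying group.

The general result is [OPS, Theorem 1.3], restated below. Its proof in [OPS, §4] has four parts:

1. Higher boundary maps are constructed by lifting a bulk class along (1) and dividing out the ambiguity of the lift.
2. A spectral sequence is obtained by repeatedly deriving an exact couple [Ma, Sch, SB].
3. The formula for the $r$-th page of this iteration is quoted from [McC].
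4. The maps of part 1 are identified with the differentials of part 2.

Later work applies the theorem or treats particular geometries [OPS2, H, PSB]. I know of no other proof of the general statement.

### What is new

Let $\beta_r:K_n(A_0)\to K_{n-1}(J_r)$ be the ordinary bulk–boundary map, that is, the connecting map of $A_r\to A_0$. Let $j_r$ be induced by the inclusion $I_r\subset J_r$. Our proof rests on the equation
$$\boxed{\ \beta_r\,x=j_r\,y\ } \tag{2}$$
between a bulk class $x$ and a codimension-$r$ class $y$.

* **A simpler proof.** We define $d^r x$ to be the solution set of (2). Each page is then a quotient of two kernels, and the differential comes from the first isomorphism theorem. This removes the derived couples, the induction over pages, the quoted page formula and the second family of boundary maps. Section 3 is the whole proof, and it quotes no theorem on spectral sequences.
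* **A closed formula.** Every higher-order correspondence is $j_r^{-1}\beta_r$. It is observed in [OPS, §4.5] that all elements of the coset $d^rx$ have the same image under $j_r$. We prove conversely that every solution of (2) is realized by a Hamiltonian. This converse lets the equation serve as the definition.
* **A fixed bulk operator.** The argument of [OPS] keeps the bulk K-class fixed while the boundary condition varies. Section 4 shows that the bulk Hamiltonian itself can be kept fixed, up to trivial bands.

The homological ideas have classical sources. The diagram chase in Step 1 is the Mayer–Vietoris argument of Barratt and Whitehead [BW]. The groups in Step 2 form a Cartan–Eilenberg system, and building a differential from an isomorphism $Z^r/Z^{r+1}\cong B^{r+1}/B^r$ follows [CE, Ch. XV]; see also [HR], and [N] for C\*-algebras. Symmetrizing a lift by averaging is as in [OPS]. Everything we use from these sources is proved below.

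## 2. Setting and statement

Let (1) be any sequence of equivariant surjections of unital C\*-algebras on which a finite group $\Gamma$ acts by linear or antilinear automorphisms. The groupoids play no further role. Put $A_p=0$ for $p<0$ and $A_p=A_d$ for $p>d$. Then $I_p$ is defined for all integers $p$, and $I_0=A_0$.

A *Hamiltonian over $A_p$* will always mean a symmetric one, namely an element
$$h=h^*\in B(V)\otimes A_p\quad\text{with}\quad \alpha_g(h)=\chi(g)\,h\quad\text{for all }g\in G .$$
Here $V$ is a finite-dimensional representation space, possibly graded and twisted. The group $G$ is $\Gamma$, or $\Gamma\times\mathbb Z_2$ if an additional chiral symmetry is imposed. It acts by real-linear \*-automorphisms $\alpha_g$ that commute with the maps (1), and $\chi:G\to\{\pm1\}$ is a character. This covers the symmetry conventions of [OPS, §4].

A Hamiltonian is *gapped* if it is invertible. We write $h_p$ for the image of $h$ over $A_p$. A *trivial summand* is a constant gapped Hamiltonian $e\otimes1$ of trivial K-class. Two gapped Hamiltonians are *stably homotopic* if, after adding trivial summands and identifying isomorphic representation spaces, they are joined by a norm-continuous path of gapped Hamiltonians.

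The hypotheses are those of [OPS].

**(H1)** $(K_n)_{n\in\mathbb Z}$ is an equivariant homology theory. We use only that the $K_n$ are functors to abelian groups, and that each equivariant extension $0\to I\to A\to A/I\to0$ has a natural long exact sequence
$$\cdots\to K_n(I)\to K_n(A)\to K_n(A/I)\xrightarrow{\ \partial\ }K_{n-1}(I)\to\cdots .$$

**(H2)** In one degree $m$, written $\ast$ in [OPS], the theory classifies gapped Hamiltonians. That is, for $p\ge0$ there are bijections $h\mapsto[h]$ from the stable homotopy classes of gapped Hamiltonians over $A_p$ onto $K_m(A_p)$, compatible with the maps (1).

The main example is twisted equivariant K-theory [Ku].

If $h$ is a Hamiltonian over $A_d$ and $h_{r-1}$ is gapped, the class of its order-$r$ boundary states is
$$\operatorname{ind}_r(h)=\partial[h_{r-1}]\in K_{m-1}(I_r),$$
where $\partial$ is the connecting map of $A_r\to A_{r-1}$.

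**Theorem.** *Assume (H1) and (H2). The following hold for all $r\ge1$.*

**(i)** *The sequence (1) induces a spectral sequence with*
$$E^1_{p,q}=K_{q-p}(I_p),\qquad d^r:E^r_{p,q}\to E^r_{p+r,\,q+r-1}.$$
*Each $E^r_{p,q}$ is a subquotient of $K_{q-p}(I_p)$, and $E^r_{0,q}$ is a subgroup of $K_q(A_0)$.*

**(ii)** *A class $x\in K_m(A_0)$ lies in $E^r_{0,m}$ if and only if there is a Hamiltonian $h$ over $A_d$ with $h_{r-1}$ gapped and $[h_0]=x$.*

**(iii)** *For $x\in E^r_{0,m}$, the coset $d^rx\subset K_{m-1}(I_r)$ is exactly the set of classes $\operatorname{ind}_r(h)$ of the Hamiltonians in (ii). If $d^rx\neq0$, each such $h$ has non-trivial, topologically stable boundary states of order $r$, in the following sense.*

* *The class $\operatorname{ind}_r(h)$ is non-zero. It is unchanged by trivial summands and by symmetric deformations that keep $h_{r-1}$ gapped.*
* *The spectrum of $h_r$ contains $0$. If $f$ is continuous, vanishes on the spectrum of $h_{r-1}$ and has $f(0)\ne0$, then $f(h_r)$ is a non-zero element of $B(V)\otimes I_r$.*

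**(iv)** *A class $x\in K_m(A_0)$ lies in $E^r_{0,m}$ if and only if (2) has a solution $y$. In that case $d^rx$ is the set of all solutions.*

Parts (i)–(iii) are [OPS, Theorem 1.3], and (iv) is the closed formula. Part (ii) is printed in [OPS] with $E^r_{p,\ast}$; there $p=0$, since $x$ is a bulk class.

## 3. Proof

### Step 1. The equation describes Hamiltonians

**Lemma.** *Let $x\in K_m(A_0)$ and $y\in K_{m-1}(I_r)$. The following are equivalent.*

1. *$\beta_rx=j_ry$.*
2. *Some $z\in K_m(A_{r-1})$ has image $x$ in $K_m(A_0)$ and satisfies $\partial z=y$.*
3. *Some Hamiltonian $h$ over $A_d$ has $h_{r-1}$ gapped, $[h_0]=x$ and $\operatorname{ind}_r(h)=y$.*

*Proof.* The two ideals $I_r\subset J_r$ of $A_r$ give a commutative diagram with exact rows:
$$\begin{array}{ccccccc}
K_m(A_r)&\xrightarrow{\ \pi\ }&K_m(A_{r-1})&\xrightarrow{\ \partial\ }&K_{m-1}(I_r)&\longrightarrow&K_{m-1}(A_r)\\[2pt]
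\Vert&&\downarrow{\scriptstyle\rho}&&\downarrow{\scriptstyle j_r}&&\Vert\\[2pt]
K_m(A_r)&\longrightarrow&K_m(A_0)&\xrightarrow{\ \beta_r\ }&K_{m-1}(J_r)&\longrightarrow&K_{m-1}(A_r).
\end{array}$$
The middle square gives $2\Rightarrow1$.

Assume 1. Then $y$ vanishes in $K_{m-1}(A_r)$, so $y=\partial z'$ for some $z'$. Since $\beta_r(x-\rho z')=0$, we have $x-\rho z'=\rho\pi w$ for some $w$. Then $z=z'+\pi w$ satisfies 2.

For $3\Rightarrow2$, take $z=[h_{r-1}]$. For $2\Rightarrow3$, use (H2) to write $z=[k]$ with $k$ gapped. Choose any lift $a\in B(V)\otimes A_d$ of $k$. The average
$$h=\frac1{2|G|}\sum_{g\in G}\chi(g)\,\alpha_g(a+a^*) \tag{3}$$
is a Hamiltonian with $h_{r-1}=k$. ∎

### Step 2. The equation defines a spectral sequence

Write $K=\bigoplus_nK_n$. For $a\le b$ put
$$A(a,b)=\ker(A_b\to A_a),\qquad K(a,b)=K(A(a,b)).$$
Thus $I_p=A(p-1,p)$ and $J_r=A(0,r)$. Lowering either index gives a canonical homomorphism, and these homomorphisms are compatible with composition.

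For $a\le b\le c$ there is an extension $0\to A(b,c)\to A(a,c)\to A(a,b)\to0$. It gives an exact sequence
$$\cdots\to K(b,c)\to K(a,c)\to K(a,b)\xrightarrow{\ \partial\ }K(b,c)\to\cdots , \tag{4}$$
which is natural under lowering of indices.

Extend the two maps of (2) to every layer $p$:
$$\beta_r:K(I_p)\to K(p,p+r)\quad(r\ge0),\qquad j_r:K(I_p)\to K(p-r,p)\quad(r\ge1).$$
The first is the connecting map of the triple $(p-1,p,p+r)$, and the second is induced by inclusion. For $r\ge1$ define subgroups of $K(I_p)$ by
$$Z^r_p=\ker\beta_{r-1},\qquad B^r_p=\ker j_r .$$
By naturality, $\beta_{s-1}$ is $j_r$ followed by the connecting map of $(p-r,p,p+s-1)$. Hence
$$B^r_p\subset Z^s_p\qquad\text{for all }r,s\ge1, \tag{5}$$
and we can put $E^r_p=Z^r_p/B^r_p$.

Now fix $p$ and $r$, and consider the two maps
$$K(I_p)\xrightarrow{\ \beta_r\ }K(p,p+r)\xleftarrow{\ j_r\ }K(I_{p+r}).$$

* By (4), $\operatorname{im}j_r$ is the kernel of $K(p,p+r)\to K(p,p+r-1)$. This map sends $\beta_rx$ to $\beta_{r-1}x$. Therefore
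$$\beta_r^{-1}(\operatorname{im}j_r)=Z^r_p. \tag{6}$$
* By (4), $\operatorname{im}\beta_r$ is the kernel of $K(p,p+r)\to K(p-1,p+r)$. This map sends $j_ry$ to $j_{r+1}y$. Therefore
$$j_r^{-1}(\operatorname{im}\beta_r)=B^{r+1}_{p+r}. \tag{7}$$

The kernels of $\beta_r$ and $j_r$ are $Z^{r+1}_p$ and $B^r_{p+r}$ by definition. So (6), (7) and the first isomorphism theorem give the two isomorphisms in
$$d^r:\quad E^r_p\ \twoheadrightarrow\ \frac{Z^r_p}{Z^{r+1}_p}\ \cong\ \operatorname{im}\beta_r\cap\operatorname{im}j_r\ \cong\ \frac{B^{r+1}_{p+r}}{B^r_{p+r}}\ \hookrightarrow\ E^r_{p+r}.$$
The outer maps exist by (5). Explicitly,
$$d^r(x+B^r_p)=\{\,y:\ j_ry=\beta_rx\,\}. \tag{8}$$

The factorization shows that, inside $E^r_p$, the outgoing differential has kernel $Z^{r+1}_p/B^r_p$ and the incoming one has image $B^{r+1}_p/B^r_p$. By (5) the image lies in the kernel, so $d^rd^r=0$. Their quotient is $Z^{r+1}_p/B^{r+1}_p=E^{r+1}_p$. Thus $(E^r,d^r)$ is a spectral sequence.

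### Step 3. Conclusion

**(i)** Let $E^r_{p,q}$ be the part of $E^r_p$ in degree $q-p$. Since $d^r$ raises $p$ by $r$ and lowers the degree by one, it has the stated bidegree. We have $\beta_0=0$ and $j_1=\mathrm{id}$, so $E^1_p=K(I_p)$. Finally $A(-r,0)=I_0$, so $B^r_0=0$ and $E^r_0=Z^r_0\subset K(A_0)$.

**(iv)** This is (6) and (8) for $p=0$.

**(ii) and (iii)** By the Lemma, the solutions $y$ of (2) are exactly the classes $\operatorname{ind}_r(h)$ with $h_{r-1}$ gapped and $[h_0]=x$. Together with (iv), this proves (ii) and the first sentence of (iii).

If $d^rx\neq0$, this coset does not contain $0$, so $\operatorname{ind}_r(h)\ne0$. The index depends only on $[h_{r-1}]$, which gives its stability by (H2).

If $h_r$ were invertible, then $\operatorname{ind}_r(h)=\partial\pi[h_r]=0$. So $0$ is in the spectrum of $h_r$, and $f(h_r)\neq0$. The image of $f(h_r)$ over $A_{r-1}$ is $f(h_{r-1})=0$, so $f(h_r)\in B(V)\otimes I_r$. ∎

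## 4. Complements

Nothing in this section is needed for the Theorem.

### The spectral sequence is that of [OPS]

Let $\iota:K(I_p)\to K(A_p)$ be induced by inclusion. By naturality, $\beta_rx$ is the image of $\iota x$ under the connecting map of $A_{p+r}\to A_p$.

The proof of $1\Leftrightarrow2$ in the Lemma applies in every degree to $A_{p+r}\to A_{p+r-1}\to A_p$. It shows that $\beta_rx=j_ry$ if and only if $y=\partial z$ for some lift $z\in K(A_{p+r-1})$ of $\iota x$. Using (6), and then the case $x=0$, we obtain
$$Z^r_p=\iota^{-1}\operatorname{im}\big(K(A_{p+r-1})\to K(A_p)\big),\qquad B^r_{p+r}=\partial\ker\big(K(A_{p+r-1})\to K(A_p)\big).$$
By (8), $d^r$ sends the class of $x$ to the class of $\partial z$. These are the pages and differentials of [OPS, §4.4], in every column.

Convergence also follows. Let $0\le p\le d<r$. Then $B^r_p=\ker\iota$, so $\iota$ identifies $E^r_p$ with the classes in $K(A_p)$ that come from $K(A_d)$ and vanish in $K(A_{p-1})$. This group is isomorphic to $F^p/F^{p+1}$, where $F^p=\ker(K(A_d)\to K(A_{p-1}))$.

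### Changing only the boundary condition

**Proposition.** *Let $b$ be a gapped Hamiltonian over $A_0$ with $[b]\in E^r_{0,m}$, and let $y\in d^r[b]$. Then there are a trivial summand $e$ and a Hamiltonian $h$ over $A_d$ such that*
$$h_0=b\oplus e,\qquad h_{r-1}\text{ is gapped},\qquad\operatorname{ind}_r(h)=y .$$

*Proof.* We use a symmetric version of the usual path-lifting argument. By (iii) there is a gapped Hamiltonian $k$ over $A_{r-1}$ with $[k_0]=[b]$ and $\partial[k]=y$. By (H2), after adding a trivial summand to $k$, a path $(b_t)_{0\le t\le1}$ of gapped Hamiltonians joins $k_0$ to some $b\oplus e$.

By compactness, there is $\varepsilon>0$ such that no $b_t$ has spectrum in $(-\varepsilon,\varepsilon)$. Put
$$\varphi(\lambda)=\operatorname{sgn}(\lambda)\max(|\lambda|,\varepsilon)\qquad(\lambda\ne0).$$

Suppose that $b_t$ lifts to a gapped Hamiltonian $a$ over $A_{r-1}$ with $[a]=[k]$. Since $\varphi$ is real and odd, $\varphi(a)$ is again a Hamiltonian. It lifts $\varphi(b_t)=b_t$ and has no spectrum in $(-\varepsilon,\varepsilon)$. The segment from $a$ to $\varphi(a)$ is gapped, because $\varphi$ preserves signs.

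Now let $\|b_s-b_t\|<\varepsilon$. By the definition of the quotient norm, $b_s-b_t$ has a lift of norm less than $\varepsilon$. Averaging as in (3) gives a symmetric self-adjoint lift $c$ with $\|c\|<\varepsilon$. The segment from $\varphi(a)$ to $\varphi(a)+c$ is then gapped. Hence $\varphi(a)+c$ is a gapped lift of $b_s$ with class $[k]$.

The path is uniformly continuous. So finitely many such steps, starting from $k$, give a gapped lift of $b\oplus e$ with class $[k]$. Lift it to $A_d$ by (3). ∎
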